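\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\dimF}{\dim_{\mathrm F}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lead}[1]{\medskip\noindent\textbf{#1}}

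\title[Multiplicative chaos is Rajchman whenever it can be]{Multiplicative Chaos Is Rajchman Whenever It Can Be,\\ and Salem up to Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a necessary and sufficient condition for the limit $\mu$ of a locally independent positive martingale to be Rajchman. Almost surely, $\widehat\mu(\xi)\to0$ if and only if the mass of the $n$ heaviest dyadic cubes of generation $n$ tends to zero. Only a first moment is assumed. The criterion covers cascades with arbitrary independent weights, Gaussian multiplicative chaos and Poisson cut-outs, over any base measure with power Fourier decay.

We then determine the best Fourier decay in the measure class of the canonical models. Under the Kahane--Peyri\`ere assumptions alone, a Mandelbrot cascade on an interval, a square or a curved arc is equivalent to a Salem measure, even when its own Fourier dimension is zero. The same holds for subcritical Gaussian multiplicative chaos in every dimension, so the thick points of the Gaussian free field form a Salem set. At criticality the measure class admits the decay $\exp(-(\log|\xi|)^a)$ for every $a<1/2$ and for no $a>1/2$.
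\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The historical problem}

For a finite measure $\nu$ on $\R^d$, write $\|\nu\|$ for its mass and $\widehat\nu(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\nu(x)$. The measure is \emph{Rajchman} if $\widehat\nu$ vanishes at infinity. Its Fourier dimension $\dimF\nu$ is the supremum of the $s\in[0,d]$ with $\widehat\nu(\xi)=O(|\xi|^{-s/2})$. Its Hausdorff dimension $\dimH\nu$ is the infimum of the dimensions of its \emph{carriers}, the Borel sets of full measure. One has $\dimF\nu\le\dimH\nu$ \cite{Mattila}, and $\nu$ is \emph{Salem} when equality holds. As in \cite{EPS}, the Fourier dimension of a Borel set is the supremum of $\dimF\nu$ over the probability measures it carries. The set is Salem if this equals its Hausdorff dimension.

Mandelbrot \cite{Mandelbrot} asked how the spectrum of a cascade is related to the dimension of its carrier. Kahane placed cascades and Gaussian multiplicative chaos (GMC) in a general theory of positive martingales \cite{Kahane87}, and proposed the study of Fourier decay for natural random measures \cite{Kahane93}.

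\lead{Recent dimension theory.}
The Fourier dimension is now known for canonical cascades \cite{CCFLQXa,CHQW,CLS}, for cascades on curves \cite{CFQ,RS}, and for GMC \cite{LQT,OV}. It is almost always smaller than the Hausdorff dimension. A cascade is Salem only if its weight is constant where it is positive, and the Fourier dimension is zero if the weight has no moment of order greater than one.

\lead{Recent Rajchman theorems.}
Our starting point is the theorem of Cai, Cheng, Fang, Li, Qu and Xiao \cite{Source}: subcritical canonical cascades on intervals and curved arcs are Rajchman under minimal integrability. Garban and Vargas \cite{GV} had proved the Rajchman property for subcritical GMC on the circle. Critical GMC was treated by Arguin and Hamdan \cite{AH} in probability, and almost surely by Cai, Chen, Fang and Guo \cite{CCFGa} and by Wong \cite{Wong}. There the decay is logarithmic, with exponent $1/2$ \cite{CCFGb,Wong}.

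Each of these theorems concerns a particular model, and two questions remain. Which limits of positive martingales are Rajchman? And does the dimension of the carrier govern Fourier decay in any sense? We answer both.

\subsection{Arithmetic, heavy cubes, and base measures}

Let $\D_n$ be the family of half-open dyadic cubes of side $2^{-n}$, and let $I_n(x)\in\D_n$ be the cube containing $x$. Put
\[
\m_n(\nu)=\max\{\nu(I_1\cup\dots\cup I_n):I_1,\dots,I_n\in\D_n\}.
\]
Three things can obstruct decay.

\lead{The arithmetic obstruction.}
By Dirichlet's theorem, a small number of points can be aligned by a single frequency. Consequently every Rajchman measure satisfies $\m_n(\nu)\to0$. This condition is far from sufficient for deterministic measures, as the middle-thirds Cantor measure shows.

\lead{The multifractal obstruction.}
Cubes of exceptionally large mass lower the Fourier dimension, although together they carry almost nothing. One cannot simply delete them. The deleted set has structure at all scales, and its own Fourier transform must be controlled.

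\lead{The base measure.}
A martingale need not inherit the Rajchman property from its mean; see Proposition~\ref{P:examples}(ii). Some quantitative regularity is needed, but very little suffices.

\subsection{Standing assumptions and main theorems}

Let $(\F_n)$ be a filtration. Let $(\mu_n)$ be adapted finite measures on a fixed compact set $K\subset\R^d$, such that $\mu_n(B)$ is a martingale for every Borel set $B$. Then $\mu_n$ converges weakly, almost surely, to a measure $\mu$. We do not assume uniform integrability.

\begin{definition}\label{D:LI}
The martingale is \emph{locally independent} if, for some $L\ge1$:
\begin{enumerate}[label=(\roman*)]
\item for every $n$, the restrictions of $\mu$ to finitely many Borel sets at mutual distances at least $L2^{-n}$ are conditionally independent given $\F_n$;
\item almost surely, $\sup_{|\xi|\ge2^{Ln}}|\widehat{\mu_n}(\xi)|\to0$.
\end{enumerate}
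\end{definition}

\begin{theorem}[Rajchman criterion]\label{T:criterion}
Let $\mu$ be the limit of a locally independent martingale. Almost surely, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mu$ is Rajchman;
\item $\m_n(\mu)\to0$;
\item $n\,\mu(I_n(x))\to0$ in $\mu$-measure.
\end{enumerate}
\end{theorem}

Thus the arithmetic obstruction is the only one. We now describe three canonical models. In each, $\mu_n=Q_n\varphi\,dx$, where $Q_n=P_1\cdots P_n$ is a product of independent fields of mean one.
\begin{enumerate}
\item[(C)] \emph{Cascades on cubes.} Here $\varphi=\one_{[0,1)^d}$ and $P_k(x)=W_{I_k(x)}$. The $W_I$ are independent copies of a weight $W\ge0$ with $\E W=1$ and $\E[W\log^+W]<\infty$. Put $\chi=d-\E[W\log_2W]$ and $\kappa=\min\{d,2\}$.
\item[(A)] \emph{Cascades on arcs.} Take (C) with $d=1$, and push it forward by a fixed \emph{nondegenerate arc}: a $C^2$ embedding $\gamma:[0,1]\to\R^2$ with $\det(\gamma',\gamma'')$ nowhere zero. Fourier transforms are then planar. Put $\kappa=1$.
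\item[(G)] \emph{Gaussian chaos.} Here $\varphi\in C_c^\infty(\R^d)$ is a probability density and $P_k=\exp(\beta Y_k-\frac12\beta^2\log2)$ with $\beta>0$. The $Y_k$ are independent centered Gaussian fields with covariances
\[
\int_{(k-1)\log2}^{k\log2}\mathsf k(e^t(x-y))\,dt.
\]
The kernel $\mathsf k$ is smooth, radial, positive definite and supported in the unit ball, with $\mathsf k(0)=1$. Put $\chi=d-\beta^2/2$ and $\kappa=d$.
\end{enumerate}

\begin{corollary}\label{C:classes}
Let $\sigma$ be a compactly supported finite measure on $\R^d$ with $\dimF\sigma>0$. Theorem~\ref{T:criterion} applies to $\mu_n=Q_n\sigma$ in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Q_n(x)=\prod_{k\le n}W_{I_k(x)}$, where the $W_I\ge0$ are independent with mean one and otherwise arbitrary laws.
\item $Q_n$ is the Gaussian density in \textup{(G)}.
\item $Q_n(x)$ is the indicator, normalized to have mean one, that $x$ is not covered by the balls of radius in $(2^{-n},1]$ of a Poisson process. The intensity is $dx\otimes\pi(dr)$, with $\pi((r,1])\le Cr^{-C}$.
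\end{enumerate}
It also applies to the image under a nondegenerate arc of a cascade \textup{(i)} over Lebesgue measure on $[0,1]$. In all these cases, $\mu$ is almost surely Rajchman on the event that its lower local dimension is positive $\mu$-almost everywhere.
\end{corollary}

The second result answers Mandelbrot's question for the measure class. For cascades, its hypothesis $\chi>0$ is exactly the Kahane--Peyri\`ere condition \cite{KP}. Note that $\chi\le\kappa$, except possibly in (C) with $d\ge3$.

\begin{theorem}[Salem theorem]\label{T:salem}
Consider \textup{(C)}, \textup{(A)} or \textup{(G)} with $\chi>0$. Almost surely on $\{\mu\ne0\}$, for every $\varepsilon>0$ there is a measure $\nu\le\mu$, equivalent to $\mu$, such that
\[
\|\mu-\nu\|<\varepsilon\qquad\text{and}\qquad\dimF\nu\ge\min\{\chi,\kappa\}.
\]
If $\chi\le\kappa$, then $\dimF\nu=\dimH\nu=\dimH\mu=\chi$.
\end{theorem}

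So the ``pure Rajchman'' cascades of \cite{Source} become Salem measures after an arbitrarily small amount of mass is removed. In the language of \cite{EPS}, their modified Fourier dimension is $\chi$.

Put $S_n(x)=dn-\log_2Q_n(x)$. A model is \emph{critical} if $\chi=0$ and, for cascades, $0<\E[W(d-\log_2W)^2]<\infty$. The \emph{critical measure} is the weak limit of the derivative martingale $S_nQ_n\varphi\,dx$, with $S_nQ_n=0$ where $Q_n=0$.

\begin{theorem}[Critical theorem]\label{T:critical}
Let $\mu$ be the critical measure in \textup{(C)}, \textup{(A)} or \textup{(G)}. Almost surely, $\mu$ is Rajchman. For every $a<1/2$ it is equivalent to a finite measure $\nu$ with
\[
|\widehat\nu(\xi)|=O\bigl(\exp(-(\log|\xi|)^a)\bigr).
\]
For $a>1/2$, no nonzero measure $\nu\ll\mu$ satisfies this bound.
\end{theorem}

Both theorems follow from Theorem~\ref{T:gauge}, which identifies the optimal decay up to a power of $\log|\xi|$.

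\begin{corollary}[Salem carriers]\label{C:carriers}
The following hold almost surely.
\begin{enumerate}[label=\textup{(\roman*)}]
\item In \textup{(C)} and \textup{(A)} with $0<\chi\le\kappa$, the carrier $\{x:S_n(x)/n\to\chi\}$ is a Salem set of dimension $\chi$ on $\{\mu\neq0\}$.
\item Let a centered Gaussian field on a domain $U\subset\R^d$ have covariance $-\log|x-y|+g(x,y)$, with $g\in H^s_{\mathrm{loc}}(U\times U)$ for some $s>d$. Restrict its chaos to a ball with closure in $U$. For $\beta<\sqrt{2d}$ the restriction is equivalent to a Salem measure of dimension $d-\beta^2/2$. For $\beta=\sqrt{2d}$ it satisfies the conclusions of Theorem~\ref{T:critical}.
\item For fixed $\beta\in(0,2)$, the $\beta$-thick points of the planar Gaussian free field form a Salem set of dimension $2-\beta^2/2$.
\end{enumerate}
\end{corollary}

Applying (i) to the weights $W^q/\E W^q$, whenever they satisfy its hypotheses, gives the same conclusion for the corresponding multifractal level sets. Finally, two examples show that the criterion detects a real transition and that its hypotheses matter.

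\begin{proposition}\label{P:examples}
\textup{(i)} Consider fractal percolation in $[0,1]^d$ with retention probability $p_k=\min\{1,2^{-d}(1+1/k)^a\}$ at generation $k$, where $a>1$. The natural measure is atomless, and is nonzero with positive probability. It is almost surely Rajchman if $a>2$. If $a\le2$, the limit set almost surely carries no nonzero Rajchman measure.

\textup{(ii)} There are a Rajchman probability measure $\sigma$ on $[0,1]$ and a cascade over $\sigma$, with bounded i.i.d.\ weights, whose limit has the following properties. It is nonzero with positive probability, it satisfies $\m_n(\mu)\to0$ almost surely, and almost surely on $\{\mu\ne0\}$ it is not Rajchman.
\end{proposition}

\subsection{Ideas of the proof}

\lead{Conditioning far above the wavelength.}
Condition (c) of Theorem~\ref{T:criterion} is insensitive to constant factors. We may therefore treat frequencies of size $2^{Ln}$ by conditioning once, on $\F_n$, and the conditional mean is then negligible. Cubes of mass above $\tau/n$ are discarded, and concentration controls the rest. Their compensator vanishes by a soft martingale argument, with no information about the weights.

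The cutoff of order $1/n$, followed by concentration on a frequency grid, comes from \cite{Source}. A single coarse--fine splitting is used for GMC in \cite{OV}. The necessity proof refines Salem's classical use of Dirichlet's theorem for thin sets; see \cite{KS}.

\lead{A barrier martingale.}
For the quantitative results we keep the points at which $S_k(x)$ stays above a barrier $b_k$. We also weight each point by its conditional probability of doing so forever. The result is an exact martingale. At stage $k$ it is as regular at scale $2^{-k}$ as $Q_k$, and its cubes have mass at most about $2^{-b_k}$. A self-normalized exponential inequality turns this into the decay $2^{-b_n/2}$ at frequencies of size $2^n$.

Barriers and spines are standard in the construction of chaos \cite{AS,Berestycki,DRSV}. For cubes and a linear barrier, the Fourier estimate is close to that of Shmerkin and Suomala \cite{SS}. The square-root relation between a mass gauge and Fourier decay goes back to Kahane's theorem on Brownian images \cite{Kahane85}.

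\subsection{Scope and organization}

Theorems~\ref{T:salem} and~\ref{T:critical} give rates for equivalent measures. They do not improve the rates for $\mu$ itself, which are limited by the formulas cited above. For cubes with $\chi>2$ we obtain only the lower bound $2$. Null sets may depend on the model and its parameters.

Section~\ref{S:prelim} collects the tools, and Section~\ref{S:criterion} proves the criterion. Section~\ref{S:barrier} constructs the barrier martingale, and Section~\ref{S:assembly} proves the gauge theorem. Section~\ref{S:consequences} derives the remaining statements.

\section{Preliminaries and notation}\label{S:prelim}

Write $\A_n=\{2^n\le|\xi|<2^{n+1}\}$. The letters $c,C$ denote deterministic positive constants, and $\Lambda$ denotes an almost surely finite random constant. They may change from line to line.

\subsection{Block sums}

A \emph{block sum with $p$ classes}, given a $\sigma$-field $\mathcal G$, is a finite sum $\sum X_i$ of complex square-integrable variables with $\E[X_i\mid\mathcal G]=0$, whose terms can be divided into $p$ classes, each conditionally independent given $\mathcal G$. Its \emph{bracket} is
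\[
V=\sum_i\bigl(|X_i|^2+\E[|X_i|^2\mid\mathcal G]\bigr).
\]
The following inequality is a form of one due to Bercu and Touati \cite{BT}.

\begin{lemma}\label{L:block}
For $t,v>0$, one has $\PP(|\sum X_i|\ge t,\ V\le v)\le4p\exp(-t^2/(8p^2v))$.
\end{lemma}

\begin{proof}
For real $x$ we have $e^{x-x^2/2}\le1+x+x^2/2$. Hence a real, conditionally centered $X$ satisfies
\[
\E[e^{\lambda X-\lambda^2X^2/2}\mid\mathcal G]\le\exp\bigl(\tfrac12\lambda^2\E[X^2\mid\mathcal G]\bigr).
\]
Let $T$ be plus or minus the real or imaginary part of the sum over one class. Conditional independence gives $\E e^{\lambda T-\lambda^2V/2}\le1$, so $\PP(T\ge t',\,V\le v)\le e^{-t'^2/(2v)}$. Take $t'=t/(2p)$ and sum over the $4p$ choices of $T$.
\end{proof}

\begin{lemma}\label{L:uniform}
Let $\rho_k$ be random signed measures in a fixed ball, whose total variations are almost surely bounded in $k$. Suppose that, for $k,n\ge1$ and $\xi\in\A_n$, the variable $\widehat{\rho_k}(\xi)$ is a block sum with $p$ classes and bracket at most $\Lambda v_{k,n}$. Here $v_{k,n}\ge2^{-C(k+n)}$ is deterministic. Then, almost surely,
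\[
\sup_{k,n\ge1}\ \sup_{\xi\in\A_n}\frac{|\widehat{\rho_k}(\xi)|}{\sqrt{(k+n)v_{k,n}}}<\infty.
\]
\end{lemma}

\begin{proof}
Choose a $2^{-C(k+n)}$-net of $\A_n$ with at most $e^{C'(k+n)}$ points. Fix an integer $M$, and put $t^2=8p^2(C'+1)M(k+n)v_{k,n}$. By Lemma~\ref{L:block}, the probability that $\Lambda\le M$ and $|\widehat{\rho_k}|\ge t$ somewhere on the net is at most $4pe^{-(k+n)}$. This is summable over $(k,n)$. Apply the Borel--Cantelli lemma for each $M$. The functions $\widehat{\rho_k}$ have a common random Lipschitz constant, so the estimate extends from the net to the annulus.
\end{proof}

\subsection{Curves}

\begin{lemma}\label{L:arc}
Let $\gamma$ be a nondegenerate arc. For $\xi\ne0$, let $T_\xi$ consist of $0$, $1$ and the zeros of $\xi\cdot\gamma'$. Then $\#T_\xi\le C$, and every interval $I\subset[0,1]$ satisfies
\[
\Bigl|\int_Ie^{-2\pi i\xi\cdot\gamma(t)}\,dt\Bigr|\le C\min\Bigl\{|\xi|^{-1/2},\ \frac1{|\xi|\dist(I,T_\xi)}\Bigr\}.
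\]
\end{lemma}

\begin{proof}
The tangent angle of $\gamma$ has derivative $\det(\gamma',\gamma'')/|\gamma'|^2$, so it is monotone and bi-Lipschitz. This gives $\#T_\xi\le C$. It also shows that $\phi=-2\pi\xi\cdot\gamma$ satisfies $|\phi'(t)|\ge c|\xi|\dist(t,T_\xi)$. Moreover $|\phi''|\le C|\xi|$.

If $\dist(I,T_\xi)\ge\rho$, integration by parts bounds the integral by
\[
2\sup_I|\phi'|^{-1}+\int_I\frac{|\phi''|}{|\phi'|^2}\le\frac C{|\xi|\rho}.
\]
For a general $I$, remove the $\rho$-neighborhood of $T_\xi$ and take $\rho=|\xi|^{-1/2}$.
\end{proof}

\subsection{The spine}\label{SS:spine}

Consider (C), (A) or (G), and let $K=\operatorname{supp}\varphi$. In (A), we identify measures on $[0,1]$ with their images under $\gamma$, and dyadic cubes are parameter intervals.

Under the tilted law $Q_n(x)\,d\PP$, the sequence $(S_k(x))_{k\le n}$ is a random walk started at $0$. Its law $\PP^\star$ does not depend on $x$. Its step $X$ is integrable with mean $\chi$, and is Gaussian in (G). In the critical case $X$ has finite positive variance.

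\begin{fact}\label{F:critical}
In the critical case the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a nondecreasing $R:[0,\infty)\to[1,\infty)$ with $R(y)=\E^\star[R(y+X);\,y+X\ge0]$ and $R(y)/y\to c_0\in(0,\infty)$. For each $r\geq0$, one has $\PP^\star(\min_{k\le n}S_k\ge-r)\le C_rn^{-1/2}$. See \cite[Section~2]{AS}.
\item Almost surely, $\inf_{x\in K}S_n(x)\to\infty$. For cascades this holds because $\int Q_n\varphi\to0$ \cite{KP}. For \textup{(G)}, see \cite{DRSV}.
\end{enumerate}
\end{fact}

If $\chi>0$, put $H\equiv1$. In the critical case, fix an integer $r\ge1$ and put $H(y)=R(y+r)\one_{\{y\ge-r\}}$. In both cases $H(y)\le C(1+|y|)$, and $\E^\star H(y+X)=H(y)$ whenever $H(y)>0$. Therefore
\[
D_n(x)=Q_n(x)\frac{H(S_n(x))}{H(0)}\prod_{k\le n}\one_{\{H(S_k(x))>0\}}
\]
is a martingale of mean one. Here and below, such expressions are zero where $Q_n=0$. Let $\mu^H$ be the weak limit of $D_n\varphi\,dx$. Let $\PP^H$ be the law of the sequence $(S_k(x))$ under the consistent tilts $D_n(x)\,d\PP$.

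If $\chi>0$, then $\mu^H=\mu$ and $\PP^H=\PP^\star$. In the critical case, let $\Omega_r$ be the event that $S_k(x)\ge-r$ for all $k$ and all $x\in K$. By Fact~\ref{F:critical}, the events $\Omega_r$ increase to an event of probability one, and $R(S_n+r)/S_n\to c_0$ uniformly on $K$. Hence the critical measure exists, and
\begin{equation}\label{E:localize}
\text{on $\Omega_r$ it is a positive constant multiple of $\mu^H$.}
\end{equation}

A \emph{gauge} is a sequence $(b_n)$ with
\[
b_0=0,\qquad0\le b_{n+1}-b_n\le\kappa,\qquad n(b_{n+1}-b_n)\to\infty.
\]
The last condition makes $k^q2^{-b_k/2}$ eventually decreasing for every $q$. Consequently
\begin{equation}\label{E:tail}
\sum_{k\ge n}k^q2^{-b_k/2}\le C_qn^{q+1}2^{-b_n/2}\qquad(n\geq1),
\end{equation}
and likewise with $b$ in place of $b/2$. We call $b$ a \emph{lower gauge} if $\inf_n(S_n-b_n)>-\infty$ holds $\PP^H$-almost surely.

\begin{lemma}\label{L:envelope}
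If $\chi>0$, there is a lower gauge with $b_n/n\to\min\{\chi,\kappa\}$. In the critical case, $b_n=n^a$ is a lower gauge for $0<a<1/2$. For $a>1/2$, we have $S_n\le n^a$ infinitely often, $\PP^H$-almost surely.
\end{lemma}

\begin{proof}
Let $\chi>0$, and let $\theta_j>0$ increase strictly to $\min\{\chi,\kappa\}$. By the strong law, choose $0=n_1<n_2<\cdots$ such that $\PP^\star(\exists n\ge n_j:S_n<\theta_jn)\le2^{-j}$ for $j\ge2$. Put $b_{n+1}-b_n=\theta_j$ for $n_j\le n<n_{j+1}$. Then $b_n\le\theta_jn$ on this range, and the Borel--Cantelli lemma applies.

In the critical case, let $\zeta$ be the first time the walk is below $-r$. The process $1/H(S_n)$ is a $\PP^H$-supermartingale with mean $\PP^\star(\zeta>n)/H(0)$. The maximal inequality gives, for $y\geq0$,
\[
\PP^H(\exists k\ge N:S_k\le y)\le C(1+y)N^{-1/2}.
\]
With $N=2^j$ and $y=2^{(j+1)a}$, this is summable if $a<1/2$. On the other hand,
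\[
\PP^H(S_n>n^a)\le Cn^{-a}\E^\star[S_n^2;\zeta>n]\le Cn^{-a}\E^\star S_{n\wedge\zeta}^2\le Cn^{-a}\E^\star[n\wedge\zeta]\le Cn^{1/2-a}.
\]
This tends to zero if $a>1/2$, which proves the last assertion.
\end{proof}

\section{The Rajchman criterion}\label{S:criterion}

\subsection{The deterministic obstruction}

\begin{proposition}\label{P:necessary}
Every finite Rajchman measure $\nu$ on $\R^d$ satisfies $\m_n(\nu)\to0$.
\end{proposition}

\begin{proof}
Projecting onto the first coordinate, we may assume $d=1$. As $|\xi|\to\infty$, the image of $\nu$ under $x\mapsto\xi x\bmod1$ converges weakly to $\|\nu\|$ times Lebesgue measure, because its nonzero Fourier modes tend to zero. Fix an integer $B\ge4$. Then
\begin{equation}\label{E:weyl}
\limsup_{|\xi|\to\infty}\nu\{x:\dist(\xi x,\mathbb Z)\le2/B\}\le4\|\nu\|/B.
\end{equation}

For large $n$, any $n$ intervals of $\D_n$ can be divided into at most $5\log_2B$ groups, each with at most $N=\lfloor n/(4\log_2B)\rfloor$ members. Let $x_j$ be the left endpoints in one group. Dirichlet's theorem gives an integer $1\le q\le B^N\le2^{n/4}$ with $\dist(q2^{n/4}x_j,\mathbb Z)\le1/B$ for all $j$.

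Put $\xi=q2^{n/4}\in[2^{n/4},2^{n/2}]$. Throughout the group, $\dist(\xi x,\mathbb Z)\le1/B+2^{-n/2}\le2/B$. By \eqref{E:weyl},
\[
\limsup_n\m_n(\nu)\le20\|\nu\|B^{-1}\log_2B.
\]
Let $B\to\infty$.
\end{proof}

\subsection{Light cubes and their compensator}

\begin{proof}[Proof of Theorem~\ref{T:criterion}]
For $\tau>0$, put
\[
T_n(\tau)=\sum_{I\in\D_n}\mu(I)\one_{\{\mu(I)>\tau/n\}}.
\]
At most $n\|\mu\|/\tau$ cubes contribute. Thus $T_n(\tau)\le\lceil\|\mu\|/\tau\rceil\m_n(\mu)$, while $\m_n(\mu)\le\tau+T_n(\tau)$. This proves the equivalence of (b) and (c). Proposition~\ref{P:necessary} shows that (a) implies (b). It remains to prove that (c) implies (a).

\lead{Conditional means.}
By conditional Fatou, $\E[\int f\,d\mu\mid\F_n]\le\int f\,d\mu_n$ for continuous $f\ge0$. Apply this to $1\pm\cos2\pi\xi\cdot x$ and $1\pm\sin2\pi\xi\cdot x$. For each $\xi$ we obtain
\begin{equation}\label{E:defect}
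\bigl|\E[\widehat\mu(\xi)\mid\F_n]-\widehat{\mu_n}(\xi)\bigr|\le2\delta_n,
\qquad\delta_n:=\|\mu_n\|-\E[\|\mu\|\mid\F_n].
\end{equation}
Both terms in $\delta_n$ converge to $\|\mu\|$, so $\delta_n\to0$ almost surely.

Next, $T_n(\tau)\le\|\mu\|\in L^1$. For each $m$, L\'evy's theorem gives
\[
\limsup_n\E[T_n(\tau)\mid\F_n]\le\lim_n\E\Bigl[\sup_{k\ge m}T_k(\tau)\Bigm|\F_n\Bigr]=\sup_{k\ge m}T_k(\tau).
\]
Hence, almost surely on the event (c),
\begin{equation}\label{E:compensator}
T_n(\tau)+\E[T_n(\tau)\mid\F_n]\longrightarrow0.
\end{equation}

\lead{Concentration.}
Fix $\varepsilon>0$ and an integer $M$, and let $G_M=\{\sup_n\|\mu_n\|\le M\}$. For $I\in\D_n$, put
\[
Z_I=\one_{\{\mu(I)\le\tau/n\}}\int_Ie^{-2\pi i\xi\cdot x}\,d\mu,
\qquad X_I=Z_I-\E[Z_I\mid\F_n].
\]
By Definition~\ref{D:LI}(i), $\sum X_I$ is a block sum with $p=p(d,L)$ classes. We have $|X_I|\le2\tau/n$. On $G_M$ we also have $\sum|X_I|\le2M$ and $\sum\E[|X_I|^2\mid\F_n]\le\tau M/n$. So the bracket is at most $5\tau M/n$ on $G_M$, and Lemma~\ref{L:block} gives
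\[
\PP\Bigl(G_M,\ \Bigl|\sum X_I\Bigr|\ge\varepsilon\Bigr)\le4p\exp\Bigl(-\frac{\varepsilon^2n}{40p^2\tau M}\Bigr).
\]
Choose a $1/n$-net of $\{2^{Ln}\le|\xi|\le2^{L(n+1)}\}$ with at most $e^{Cn}$ points. Then choose $\tau$ so small that the union bound over the net is summable in $n$.

\lead{Conclusion.}
Almost surely on $G_M$, for all large $n$ and all $\xi$ in the net, \eqref{E:defect} gives
\[
|\widehat\mu(\xi)|\le\varepsilon+T_n(\tau)+\E[T_n(\tau)\mid\F_n]+2\delta_n+|\widehat{\mu_n}(\xi)|.
\]
On the event (c), all terms but the first tend to zero, by \eqref{E:compensator} and Definition~\ref{D:LI}(ii). Since $\widehat\mu$ is Lipschitz, $\limsup_{|\xi|\to\infty}|\widehat\mu(\xi)|\le\varepsilon$. Let $\varepsilon\to0$ and $M\to\infty$ along sequences.
\end{proof}

\subsection{Verification of local independence}

\begin{proof}[Proof of Corollary~\ref{C:classes}]
In each case $Q_n=P_1\cdots P_n$, where the fields $P_k$ are independent and $P_k$ has range of dependence $O(2^{-k})$. Given $\F_n$, the restriction of $\mu$ to a set is determined by the $P_k$ with $k>n$ on its $2^{-n}$-neighborhood. This gives Definition~\ref{D:LI}(i), for arcs as well. For arcs, (ii) follows from Lemma~\ref{L:arc}, which gives $|\widehat{\mu_n}(\xi)|\le C2^n\|\mu_n\||\xi|^{-1/2}$.

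For the other cases, choose $s\in(0,1)$ with $|\widehat\sigma(\xi)|\le C(1+|\xi|)^{-s}$. We claim that
\begin{equation}\label{E:holder}
\int\E|Q_n(x+y)-Q_n(x)|\,d\sigma(x)\le C2^{Cn}|y|^s\qquad(|y|\le1).
\end{equation}
In case (i), the integrand is at most $2$. It vanishes unless $x$ is within $|y|$ of one of $O(2^n)$ coordinate hyperplanes. Testing against a Fej\'er kernel shows that a slab of width $\delta$ normal to $e_i$ has mass at most $C\delta\int_{|t|\le1/\delta}|\widehat\sigma(te_i)|\,dt\le C\delta^s$.

In case (ii), the Gaussian formula for second moments gives $\E|Q_n(x+y)-Q_n(x)|^2\le C2^{(\beta^2+2)n}|y|^2$. In case (iii), the integrand is twice the probability that $x+y$ is covered given that $x$ is not. This is at most $C|y|\pi((2^{-n},1])$. Thus \eqref{E:holder} holds.

Let $\psi$ be a smooth probability density supported in the unit ball, and let $K'$ be the closed $1$-neighborhood of $\operatorname{supp}\sigma$. Put $\psi_\delta=\delta^{-d}\psi(\cdot/\delta)$ and $g_n=(Q_n\one_{K'})*\psi_\delta$, with $\delta=2^{-An}$. For large $A$, \eqref{E:holder} makes $\E\int|Q_n-g_n|\,d\sigma$ summable. So $\int|Q_n-g_n|\,d\sigma\to0$ almost surely.

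The martingale $\int_{K'}Q_n\,dx$ is almost surely bounded, so $|\widehat{g_n}(\eta)|\le\Lambda|\widehat\psi(\delta\eta)|$. Therefore
\[
|\widehat{g_n\sigma}(\xi)|\le\Lambda\int|\widehat\psi(\delta\eta)|(1+|\xi-\eta|)^{-s}\,d\eta\le\Lambda\delta^{-d-s}|\xi|^{-s}.
\]
This proves Definition~\ref{D:LI}(ii) once $Ls>A(d+s)$. Finally, positive lower local dimension implies condition (c).
\end{proof}

\section{The barrier martingale}\label{S:barrier}

We return to the setting of Subsection~\ref{SS:spine}. For a gauge $b$, put
\[
b_n^*=b_n\quad\text{in (C) and (G)},\qquad b_n^*=\min_{0\le k\le n}(b_k+b_{n-k})\quad\text{in (A)}.
\]

\begin{theorem}[Spine-gauge theorem]\label{T:gauge}
Let $b$ be a gauge.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $b$ is a lower gauge. Almost surely, for every $\varepsilon>0$ there is a measure $\nu\le\mu^H$, equivalent to $\mu^H$, with $\|\mu^H-\nu\|<\varepsilon$ and
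\[
\sup_{\A_n}|\widehat\nu|=O\bigl(n^{C}2^{-b_n^*/2}\bigr).
\]
The exponent $C$ depends only on $d$.
\item Suppose that, $\PP^H$-almost surely, $S_n<b_n-7\log_2n$ infinitely often. Then, almost surely, no nonzero finite measure $\nu\ll\mu^H$ satisfies $\sup_{\A_n}|\widehat\nu|=O(2^{-b_n/2})$.
\end{enumerate}
\end{theorem}

Throughout this section $b$ is a lower gauge.

\subsection{Construction}

Fix an integer $\ell\ge1$. In (C) and (A), let $\vartheta_k(y)$ be the indicator of $\{y\ge b_k-\ell,\ H(y)>0\}$. In (G), take a smooth nondecreasing $\vartheta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put
\[
\vartheta_k(y)=\vartheta(y-b_k+\ell)\,\vartheta(\ell(y+r)).
\]
The second factor is omitted when $H\equiv1$.

In all cases $\vartheta_k$ increases with $\ell$, and it vanishes if $y<b_k-\ell$ or $H(y)=0$. Moreover, $\PP^H$-almost surely, $\prod_{k\ge1}\vartheta_k(S_k)=1$ for all large $\ell$. In the critical Gaussian case this uses $S_k\to\infty$ and the fact that $S_k\ne-r$ almost surely.

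Define $u_{N,N}=H$ and, for $n<N$,
\[
u_{n,N}(y)=\E^\star[(\vartheta_{n+1}u_{n+1,N})(y+X)].
\]
Since $H$ is harmonic where it is positive, $\vartheta_nu_{n,N}\le\vartheta_nH$, and $u_{n,N}$ decreases in $N>n$. By dominated convergence, the limits $u_n$ satisfy
\begin{equation}\label{E:u}
u_n(y)=\E^\star[(\vartheta_{n+1}u_{n+1})(y+X)],\qquad0\le\vartheta_nu_n\le\vartheta_nH.
\end{equation}
Put
\[
\widetilde D_n(x)=\frac{Q_n(x)\,u_n(S_n(x))}{H(0)}\prod_{k=1}^n\vartheta_k(S_k(x)),\qquad\nu_n=\widetilde D_n\varphi\,dx.
\]
By \eqref{E:u}, $\widetilde D_n(x)$ is a martingale with $0\le\widetilde D_n\le D_n$. It increases with $\ell$. Thus the weak limits $\nu^{(\ell)}$ of $\nu_n$ increase with $\ell$, and $\nu^{(\ell)}\le\mu^H$. Also
\begin{equation}\label{E:mean}
\|\nu_0\|=\frac{u_0(0)}{H(0)}=\E^H\prod_{k\ge1}\vartheta_k(S_k)\longrightarrow1\qquad(\ell\to\infty).
\end{equation}
Since $Q_k=2^{dk-S_k}$ and $b_k\le\kappa k$, the barrier gives
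\begin{equation}\label{E:barrier}
Q_k(1+|S_k|)^q\one_{\{S_k\ge b_k-\ell\}}\le C(k+1)^q2^{dk-b_k}\qquad(q=1,2).
\end{equation}
Multiplicative constants may depend on $\ell$, but exponents do not.

\begin{proposition}\label{P:bracket}
We have $\sup_k\E\|\nu_k\|^2<\infty$. For $k,n\ge1$ and $\xi\in\A_n$, the increment $\widehat{\nu_k}(\xi)-\widehat{\nu_{k-1}}(\xi)$ is a block sum given $\F_{k-1}$, with a bounded number of classes. Its bracket satisfies
\begin{equation}\label{E:bracket}
V_k(\xi)\le\Lambda k^C\times
\begin{cases}2^{-b_n^*},&k\le n,\\ 2^{-b_k},&k>n,\end{cases}
\end{equation}
where $C$ depends only on $d$ and $\Lambda$ does not depend on $k,n,\xi$.
\end{proposition}

We prove this for each model in turn, using repeatedly that
\begin{equation}\label{E:slope}
2^{-b_k}2^{\kappa(k-n)}\le2^{-b_n}\qquad(k\le n).
\end{equation}

\subsection{Cubes}

For $I\in\D_k$, let $\Delta_I=\nu_k(I)-\nu_{k-1}(I)$. Given $\F_{k-1}$, these variables are independent and centered. By \eqref{E:barrier}, both $\nu_k(I)$ and $\nu_{k-1}(I)$ are at most $\eta_k:=C(k+1)2^{-b_k}$. Hence
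\begin{equation}\label{E:delta}
|\Delta_I|\le\eta_k,\qquad\Delta_I^2\le\eta_k(\nu_k+\nu_{k-1})(I),\qquad\E[\Delta_I^2\mid\F_{k-1}]\le\eta_k\nu_{k-1}(I).
\end{equation}
Since $\sum\eta_k<\infty$, the martingale $\|\nu_k\|$ is bounded in $L^2$.

Both densities are constant on $I$. So the Fourier increment is $\sum_I\Delta_Ic_I(\xi)$, where $c_I(\xi)$ is the average of the exponential over $I$. Thus, in both (C) and (A),
\begin{equation}\label{E:cubes}
V_k(\xi)\le2\eta_k\sum_{I\in\D_k}|c_I(\xi)|^2(\nu_k+\nu_{k-1})(I).
\end{equation}
The case $k>n$ of \eqref{E:bracket} follows from $|c_I|\le1$. In (C) we have $|c_I(\xi)|\le C2^{k-n}$ and $\kappa\le2$, so \eqref{E:slope} gives the case $k\le n$.

\subsection{Arcs}

Near the stationary points of the phase we need a uniform mass bound.

\begin{lemma}\label{L:frostman}
Almost surely, $\nu_k(J)\le\Lambda(j+1)^32^{-b_j}$ for all $k\ge j\geq0$ and $J\in\D_j$.
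\end{lemma}

\begin{proof}
Put $\bar\eta_j=\sum_{k\ge j}\eta_k\le C(j+1)^22^{-b_j}$. For $0\le\lambda\le1/\eta_k$ and $k>j$, \eqref{E:delta} and the inequality $e^x\le1+x+x^2$ on $[-1,1]$ give
\[
\E[e^{\lambda\nu_k(J)}\mid\F_{k-1}]\le\exp\bigl((\lambda+\lambda^2\eta_k)\nu_{k-1}(J)\bigr).
\]
Take $\lambda_k=(1+\bar\eta_{k+1}/\bar\eta_j)/(4\bar\eta_j)$ for $k\ge j$. Then $1/(4\bar\eta_j)\le\lambda_k\le1/(2\bar\eta_j)$ and $\lambda_k+\lambda_k^2\eta_k\le\lambda_{k-1}$. So $e^{\lambda_k\nu_k(J)}$, $k\ge j$, is a supermartingale starting at most at $e^{1/2}$. The maximal inequality gives
\[
\PP\Bigl(\sup_{k\ge j}\nu_k(J)>4(j+1)\bar\eta_j\Bigr)\le e^{-j}.
\]
There are $2^j$ intervals $J$, and the Borel--Cantelli lemma applies.
\end{proof}

Let $k\le n$, and divide $\D_k$ into groups indexed by $0\le j\le k$. For $j<k$, group $j$ consists of the intervals with $2^{-j-1}<\dist(I,T_\xi)\le2^{-j}$. Group $k$ consists of those with $\dist(I,T_\xi)\le2^{-k}$.

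Group $j$ is covered by $O(1)$ members of $\D_j$. By Lemma~\ref{L:frostman}, its $(\nu_k+\nu_{k-1})$-mass is at most $\Lambda k^32^{-b_j}$. On this group, Lemma~\ref{L:arc} gives
\[
|c_I(\xi)|^2\le C\min\{1,2^{k+j-n}\};
\]
use its second bound when $j<k$ and its first when $j=k$. Since $b$ is nondecreasing with increments at most one,
\[
2^{-b_j}\min\{1,2^{k+j-n}\}\le2^{-b_{n-k}}.
\]
Inserting these bounds in \eqref{E:cubes} gives $V_k(\xi)\le\Lambda k^52^{-b_k-b_{n-k}}\le\Lambda k^52^{-b_n^*}$.

\subsection{Gaussian fields}

Choose $\psi\in C_c^\infty(\R^d)$ whose integer translates sum to one. For $m\in\mathbb Z^d$, put
\[
f_m(x)=\psi(2^kx-m)\varphi(x)\bigl(\widetilde D_k(x)-\widetilde D_{k-1}(x)\bigr).
\]
The Fourier increment is $\sum_m\widehat{f_m}(\xi)$. Given $\F_{k-1}$, each term is centered and depends only on $Y_k$ on the support of $\psi(2^k\cdot-m)$. The field $Y_k$ has range $2^{1-k}$. So the residues of $m$ modulo a fixed integer give the required classes. Integrating by parts $d$ times,
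\begin{equation}\label{E:ibp}
|\widehat{f_m}(\xi)|\le C\min\{1,2^{d(k-n)}\}N_m,\qquad N_m:=\sum_{|\alpha|\le d}2^{-k|\alpha|}\|\partial^\alpha f_m\|_1.
\end{equation}

By \eqref{E:u}, $u_k$ is the convolution of a fixed Gaussian density with a function bounded by $C(1+|y|)$. Its derivatives of order at most $d$ are therefore bounded by $C(1+|y|)$, uniformly in $k$. The derivatives of the $\vartheta_j$ are bounded uniformly in $j$. Put
\[
\Gamma_k(x)=1+\sum_{j\le k}\ \sum_{1\le|\alpha|\le d}2^{-k|\alpha|}|\partial^\alpha S_j(x)|.
\]
For $|\alpha|\le d$, the product and chain rules give
\[
2^{-k|\alpha|}|\partial^\alpha\widetilde D_k|\le Ck^d\,\Gamma_k^d\,Q_k(1+|S_k|)\one_{\{S_k\ge b_k-\ell\}}.
\]
Under $Q_k(x)\,d\PP$, the variable $\partial^\alpha S_j(x)$, $|\alpha|\geq1$, is Gaussian with mean and standard deviation $O(2^{j|\alpha|})$. This follows by differentiating the covariance. Hence $\E[Q_k\Gamma_k^{2d}]\le C$. Squaring the last display and using \eqref{E:barrier} on one factor $Q_k$, we obtain
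\[
4^{-k|\alpha|}\E|\partial^\alpha\widetilde D_k(x)|^2\le Ck^{2d+2}2^{dk-b_k}.
\]
The same bound holds for $\widetilde D_{k-1}$. The supports of the $f_m$ have volume $O(2^{-dk})$ and bounded overlap, so Cauchy--Schwarz gives
\begin{equation}\label{E:second}
\E\sum_mN_m^2\le Ck^{2d+2}2^{-b_k}.
\end{equation}

At $\xi=0$, orthogonality within each class and \eqref{E:second} show that $\|\nu_k\|$ is bounded in $L^2$. Also, the series
\[
\sum_kk^{-2d-4}2^{b_k}\sum_m\bigl(N_m^2+\E[N_m^2\mid\F_{k-1}]\bigr)
\]
has finite expectation. Together with \eqref{E:ibp}, this gives
\[
V_k(\xi)\le\Lambda k^{2d+4}2^{-b_k}\min\{1,4^{d(k-n)}\}.
\]
Now \eqref{E:slope} completes the proof of Proposition~\ref{P:bracket}. \qed

\section{Annular assembly and optimality}\label{S:assembly}

\subsection{The equivalent measure}

\begin{proof}[Proof of Theorem~\ref{T:gauge}\textup{(a)}]
Fix $\ell$. The initial term satisfies $|\widehat{\nu_0}|\le C2^{-\kappa n/2}\le C2^{-b_n^*/2}$ on $\A_n$; for arcs this is Lemma~\ref{L:arc}. Apply Lemma~\ref{L:uniform} to $\nu_k-\nu_{k-1}$, using Proposition~\ref{P:bracket}. Summing over $k$ and using \eqref{E:tail} and $b_n^*\le b_n$, we get
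\[
\sup_{\A_n}|\widehat{\nu^{(\ell)}}|\le\Lambda n^{C}2^{-b_n^*/2}+\Lambda\sum_{k>n}k^C2^{-b_k/2}\le\Lambda_\ell\, n^{C+1}2^{-b_n^*/2}.
\]

By the $L^2$ bound and \eqref{E:mean}, $\E\|\nu^{(\ell)}\|\to1$. By Fatou's lemma, $\E\|\mu^H\|\le1$. Since the $\nu^{(\ell)}$ increase and are dominated by $\mu^H$,
\begin{equation}\label{E:UI}
\E\|\mu^H\|=1,\qquad\|\mu^H-\nu^{(\ell)}\|\to0\quad\text{almost surely}.
\end{equation}
The measure $\nu'=\sum_{\ell\ge1}2^{-\ell}(1+\Lambda_\ell)^{-1}\nu^{(\ell)}$ is dominated by $\mu^H$, is equivalent to it, and has the required decay. Take $\nu=(1-\delta)\nu^{(\ell)}+\delta\nu'$ with $\ell$ large and $\delta>0$ small.
\end{proof}

\subsection{The converse}

Lower gauges exist by Lemma~\ref{L:envelope}, so \eqref{E:UI} always holds. Hence the conditional mean of $\mu^H$ given $\F_n$ is $D_n\varphi\,dx$. Under the probability $\mathbf Q(d\omega,dx)=\PP(d\omega)\mu^H(\omega,dx)$, the sequence $(S_n(x))$ therefore has law $\PP^H$.

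\begin{lemma}\label{L:lower}
$\mathbf Q$-almost surely, $\mu^H(I_n(x))\ge n^{-3}2^{-S_n(x)}$ for all large $n$.
\end{lemma}

\begin{proof}
For $I\in\D_n$ meeting $\{\varphi>0\}$, let $\bar S_I$ be the average of $S_n$ over $I$. Jensen's inequality gives $2^{-\bar S_I}\le\int_IQ_n$. Hence
\[
\mathbf Q\bigl(\mu^H(I_n(x))<n^{-2}2^{-\bar S_{I_n(x)}}\bigr)\le n^{-2}\sum_I\E\,2^{-\bar S_I}\le Cn^{-2}.
\]
For cascades $\bar S_{I_n(x)}=S_n(x)$, and the Borel--Cantelli lemma finishes the proof.

In (G), the variance of $S_n(x)-S_n(y)$ is at most $C4^n|x-y|^2$. So under $Q_n(x)\,d\PP$, the difference $\bar S_{I_n(x)}-S_n(x)$ is Gaussian with bounded mean and variance. Since $D_n\le CQ_n(1+|S_n|)$, Cauchy--Schwarz gives
\[
\mathbf Q\bigl(\bar S_{I_n(x)}-S_n(x)>\log_2n\bigr)\le Cn\exp(-c\log^2n).
\]
This is also summable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gauge}\textup{(b)}]
By the hypothesis and Lemma~\ref{L:lower}, almost surely
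\begin{equation}\label{E:often}
\mu^H(I_n(x))>n^42^{-b_n}\quad\text{infinitely often, for $\mu^H$-almost every $x$}.
\end{equation}
Fix such an outcome, and suppose that a nonzero $\nu\ll\mu^H$ has the stated decay. Let $d'\ge\kappa$ be the ambient dimension, which is $2$ in (A) and $d$ otherwise. Choose a Schwartz function $\psi\ge0$ that is at least $1$ on a sufficiently large ball and has $\widehat\psi$ supported in the unit ball. Then
\[
\sum_{I\in\D_n}\nu(I)^2\le\iint\psi(2^n(x-y))\,d\nu\,d\nu\le C2^{-d'n}\int_{|\xi|\le2^n}|\widehat\nu|^2=O(n2^{-b_n}),
\]
by \eqref{E:slope}. By Markov's inequality and the Borel--Cantelli lemma, $\nu(I_n(x))\le n^32^{-b_n}$ eventually, for $\nu$-almost every $x$. For $\nu$-almost every $x$, the ratio $\nu(I_n(x))/\mu^H(I_n(x))$ converges to $d\nu/d\mu^H(x)>0$. This contradicts \eqref{E:often}.
\end{proof}

\section{Salem and Rajchman consequences}\label{S:consequences}

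\begin{proof}[Proof of Theorem~\ref{T:salem}]
The lower gauge from Lemma~\ref{L:envelope} satisfies $b_n^*/n\to\min\{\chi,\kappa\}$. So Theorem~\ref{T:gauge}(a) provides $\nu$.

By Lemma~\ref{L:lower} and the strong law, for every $\delta>0$ and $\mu$-almost every $x$ we have $\mu(I_n(x))\ge2^{-(\chi+\delta)n}$ eventually. At most $\|\mu\|2^{(\chi+\delta)n}$ cubes of $\D_n$ have this much mass. Hence $\dimH\nu=\dimH\mu\le\chi$. Since $\dimF\nu\le\dimH\nu$, all these dimensions equal $\chi$ when $\chi\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:critical}]
By \eqref{E:localize}, it suffices to treat $\mu^H$ for each $r$. Given $a<1/2$, take $b_n=n^{a'}$ with $\max\{a,0\}<a'<1/2$. This lower gauge is subadditive, so $b_n^*=b_n$. Theorem~\ref{T:gauge}(a) gives the asserted decay. It also exhibits $\mu^H$ as a limit in total variation of Rajchman measures, so $\mu^H$ is Rajchman.

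Given $a>1/2$, take $b_n=n^{a'}$ with $1/2<a'<\min\{a,1\}$. Lemma~\ref{L:envelope}, applied with an exponent in $(1/2,a')$, verifies the hypothesis of Theorem~\ref{T:gauge}(b). It suffices to consider rational $a$.
\end{proof}

\begin{remark}
In (C) and (G), suppose that $0<\chi<\kappa$ and that the spine step has variance $v\in(0,\infty)$. Apply Theorem~\ref{T:gauge} and the law of the iterated logarithm to gauges of the form $\chi n-c\sqrt{2vn\log\log n}+O(1)$. The corresponding decay $2^{-b_n/2}$ occurs in the measure class if $c>1$, and does not if $c<1$. In particular, the endpoint rate $|\xi|^{-\chi/2}$ is not attained.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{C:carriers}]
(i) The set carries $\mu$, by the strong law under $\mathbf Q$. It therefore carries the measure $\nu$ of Theorem~\ref{T:salem}. At most $\|\mu_n\|2^{(\chi+\delta)n}$ cubes of $\D_n$ have $S_n\le(\chi+\delta)n$, so its Hausdorff dimension is at most $\chi$.

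(ii) The covariance of $\sum_kY_k$ is $-\log|x-y|$ plus a smooth function. By \cite[Theorem~A]{JSW}, two centered Gaussian fields whose covariances differ by an element of $H^s_{\mathrm{loc}}$, $s>d$, can be coupled so that their difference is H\"older continuous on a given relatively compact subdomain. Chaos measures defined by convolution then differ there by a positive continuous density. For $\sum_kY_k$, the convolution and martingale constructions agree up to a constant; see \cite{Berestycki}, and \cite{Powell} for the critical case. Choose $\varphi$ positive exactly on the given ball. All the assertions depend only on the measure class.

(iii) The thick points are the $x$ at which the circle averages satisfy $h_\rho(x)/\log(1/\rho)\to\beta$. They carry the chaos, which charges every ball \cite{Berestycki}. They have Hausdorff dimension $2-\beta^2/2$ \cite{HMP}. Now apply (ii).
\end{proof}

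\begin{proof}[Proof of Proposition~\ref{P:examples}]
\textbf{(i)} The weights at generation $k$ are $p_k^{-1}$ times Bernoulli variables of mean $p_k$. Put $N_n=2^{dn}p_1\cdots p_n\asymp n^a$. Orthogonality of martingale increments gives
\[
\rho_n:=\E\sum_{I\in\D_n}\mu(I)^2=\frac1{N_n}+\sum_{k>n}\frac{1-p_k}{N_k}\asymp n^{1-a}.
\]
So the martingale is bounded in $L^2$, and $\mu$ is atomless.

Let $a>2$. Then $\sum_j2^j\rho_{2^j}<\infty$, and $\sum_{I\in\D_n}\mu(I)^2$ is nonincreasing in $n$. Hence $\m_n(\mu)^2\le n\sum_I\mu(I)^2\to0$ almost surely, and Corollary~\ref{C:classes} applies.

Let $a\le2$. By Lyons's theorem \cite{Lyons}, independent percolation on a spherically symmetric tree survives with probability at most $2/\E Z^2$, where $Z$ is the limit of the normalized population. Below a retained cube of generation $n$ we have $\E Z^2=N_n\rho_n$. So the expected number of cubes of $\D_n$ with an infinite line of descent is at most $2/\rho_n\le Cn$. By Fatou's lemma, almost surely the limit set is covered by $O(n)$ cubes of $\D_n$ along a subsequence. Apply Proposition~\ref{P:necessary}.

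\medskip\noindent\textbf{(ii)} For $k=1,2,\dots$ in turn, list all subsets of $[0,1)$ of length at most $(4/5)^k$ that are unions of intervals of $\D_k$. Call the resulting sequence $(E_j)$, and let $k_j\to\infty$ be the corresponding generations. Let $r_n$ equal $1$ and $-1$ on the left and right halves of each interval of $\D_n$. For a strictly increasing sequence $n_j\ge\max\{k_j,4j\}$, put
\[
\sigma_j=\prod_{i\le j}\bigl(1+\tfrac12\one_{E_i}r_{n_i}\bigr)\,dx\quad\text{on }[0,1),\qquad\sigma=\lim_j\sigma_j.
\]
Each of these probability measures gives mass at most $(3/2)^{k/4}2^{-k}\le(9/16)^k$ to an interval of $\D_k$. Therefore $\sigma_j-\sigma_{j-1}$ has total variation at most $(9/10)^{k_j}$.

We choose $n_j$ and radii $R_j\uparrow\infty$ inductively. First take $n_j$ so large that $|\widehat{\sigma_j}-\widehat{\sigma_{j-1}}|\le2^{-j}$ for $|\xi|\le R_{j-1}$. Then take $R_j$ so large that $|\widehat{\sigma_j}|\le2^{-j}$ for $|\xi|\ge R_j$. For $R_{j-1}\le|\xi|\le R_j$ and $j\geq2$, this gives $|\widehat\sigma(\xi)|\le(9/10)^{k_j}+3\cdot2^{-j}$. So $\sigma$ is Rajchman.

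Let $W=4/3$ with probability $3/4$, and $W=0$ otherwise. Since $\frac43\cdot\frac9{16}=\frac34$, the cascade over $\sigma$ is bounded in $L^2$, and $\E\sum_{I\in\D_k}\mu(I)^2\le C(3/4)^k$. In particular $\m_n(\mu)\to0$ almost surely.

The function $f_j=r_{n_j}-\frac12\one_{E_j}$ has $\sigma$-mean zero on every interval of $\D_{n_j}$. Thus $\int f_j\,d\mu_{n_j}=0$ and $\E(\int f_j\,d\mu)^2\le C(3/4)^{n_j}$. Hence $\int f_j\,d\mu\to0$ almost surely.

The union of the retained intervals of generation $k$ carries $\mu$, and has length at most $\Lambda(3/4)^k$. For large $k$ it is therefore one of the $E_j$. Along a subsequence, we conclude that $\int r_{n_j}\,d\mu\to\|\mu\|/2$. If $\mu$ were Rajchman, the equidistribution used in \eqref{E:weyl} would give $\int r_n\,d\mu\to0$. So $\mu$ is not Rajchman on $\{\mu\neq0\}$.
\end{proof}

\end{document}
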